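# Exact degree exponents of the scale-free network on a vertical plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degree distribution of a network grown on a vertical plane, in which each new node links to a lower node with probability $\pi_i\sim k_i\ell^{\alpha}$. For $\alpha=0$ the distribution is obtained exactly. It decays as $2/(k\ln k)^2$, so the degree exponent is $2$ and not the numerical estimate $2.4$. The exponent stays at $2$ for all $\alpha>-2$, with a logarithmic correction that changes form at $\alpha=-1$. At $\alpha_c=-2$ the distribution is exactly that of Barabási and Albert. For $\alpha<-2$ we prove stretched exponential upper and lower bounds with the same exponent $\beta=1-2/|\alpha|$. The latter argument also fixes the exponent of the isotropic model, for which only a weaker upper bound had been proved.

---

A preferred direction often changes the critical exponents of a statistical model, and sometimes makes it solvable. The directed sandpile is a well known example [1].

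In growing networks the reference point is the Barabási–Albert (BA) model [2]. Its degree distribution is $4/[k(k+1)(k+2)]$, a power law with exponent $\gamma=3$ [3]. If the nodes carry different fitnesses, one obtains a mixture of power laws with logarithmic corrections [4]. If attachment is sublinear in the degree, one obtains a stretched exponential [5].

When the nodes lie in Euclidean space, the attachment probability may also be weighted by a power $\ell^\alpha$ of the link length [6]. Jordan proved that weak distance dependence in a homogeneous space preserves the BA law [7]. For continuous kernels bounded away from zero, he showed that position acts as a fitness [8]. Ferretti and Cortelezzi derived a mean-field equation for this fitness, and argued that it fails at $\alpha=-d$ in $d$ dimensions [9]. For $\alpha=-s<-d$, Jordan and Wade bounded the degree tail above by $C\exp(-k^{b})$ for every $b<(s-d)/(2s-d)$, and left the sharpness of this bound open [10].

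Manna, Mukherjee and Sen combined distance dependence with a preferred direction [11]. From simulations they estimated $\gamma\approx2.4$ at $\alpha=0$, and a transition to stretched exponential decay near $\alpha=-1$. Their kernel vanishes on a half plane, is discontinuous, and is unbounded for $\alpha<0$. The theorems above therefore do not cover it, and we know of no later solution.

In this paper we find the degree exponents of this model for every real $\alpha$. All the results are proved, and no mean-field assumption is made.

The network grows in the unit square, with distances $\ell$ periodic in $x$. Node $0$ lies on the bottom edge and starts with degree $1$. Nodes $1,2,\dots$ arrive at independent uniform positions $z_i=(x_i,y_i)$ and make one link each. Put $F(w,z)=\ell(w,z)^\alpha$ if $z$ is lower than $w$, and $F=0$ otherwise. A node arriving at $w$ at time $t+1$ links to $i$ with probability $k_i(t)F(w,z_i)/Z_t(w)$. Averaged over $w$, this probability is $k_i(t)\Phi_t(z_i)$, where

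$$
Z_t(w)=\sum_{i\le t}k_i(t)F(w,z_i),\qquad \Phi_t(z)=\int\frac{F(w,z)}{Z_t(w)}\,dw .
$$

The total degree is $2t+1$. Below, $c$ and $C$ are positive constants that depend only on $\alpha$, and $f\asymp g$ means $cg\le f\le Cg$. There are three regimes.

(a) *Scale-free regime, $\alpha>-2$:* The fraction of nodes of degree $k$ converges almost surely to

$$
P(k)=\int_0^1p_k(\phi(y))\,dy,\qquad p_k(\phi)=\frac1{1+k\phi}\prod_{j=1}^{k-1}\frac{j\phi}{1+j\phi}, \tag{1}
$$

with $\phi$ given by Eq. (5) below. For large $k$,

$$
k^2P(k)\asymp
\begin{cases}
(\ln k)^{-2}, & \alpha>-1,\\
(\ln k)^{-2}(\ln\ln k)^{-1}, & \alpha=-1,\\
(\ln k)^{-2/(2+\alpha)}, & -2<\alpha<-1 .
\end{cases} \tag{2}
$$

For $\alpha=0$ one has exactly $\phi(y)=1-\sqrt y$, and $P(k)\sim 2/(k\ln k)^2$.

(b) *Critical point, $\alpha=-2$:* Eq. (1) holds with $\phi\equiv1/2$, that is, $P(k)=4/[k(k+1)(k+2)]$.

(c) *Stretched exponential regime, $\alpha<-2$:* Let $\bar P_N(k)$ be the expected fraction of nodes with degree at least $k$ at time $N$. For all $k\ge1$,

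$$
ce^{-Ck^\beta}\le\liminf_{N\to\infty}\bar P_N(k)\le\limsup_{N\to\infty}\bar P_N(k)\le Ce^{-ck^\beta},\qquad \beta=1-\frac2{|\alpha|}. \tag{3}
$$

*The stationary profile.* We first take $\alpha>-2$. Integrating the kernel over the horizontal direction gives $W(h)=\int_{-1/2}^{1/2}(x^2+h^2)^{\alpha/2}dx$. For $0<h\le2$,

$$
W(h)\asymp1\ \ (\alpha>-1),\qquad W(h)\asymp\ln(4/h)\ \ (\alpha=-1),\qquad W(h)\asymp h^{1+\alpha}\ \ (\alpha<-1). \tag{4}
$$

The self-consistency equations of [8,9], for the fitness $\phi$ and the mean degree $\rho$ at a given height, take the form

$$
Z(u)=\int_0^uW(u-y)\rho(y)\,dy,\qquad \phi(y)=\int_y^1\frac{W(u-y)}{Z(u)}\,du,\qquad \rho=\frac1{1-\phi}. \tag{5}
$$

We show that they have a solution with $\int_0^1\rho=2$ and

$$
\rho(y)\asymp[\,yW(y)\,]^{-1/2}. \tag{6}
$$

For the moment, replace $W(h)$ by the smooth function $W(h+\epsilon)$, $0<\epsilon\le1$, and keep the name $W$. Consider the measures $m\ge dy$ of mass $2$ on $[0,1]$. They form a convex, weakly compact set. Define $Z_m$ and $\phi_m$ by Eq. (5), with $m$ in place of $\rho\,dy$.

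For continuous $f$ we have $\int f\phi_m\,dm=\int_0^1(Z_{fm}/Z_m)\,du$. By bounded convergence, $m\mapsto dy+\phi_mm$ is therefore a continuous map of this set into itself. The Schauder–Tychonoff theorem gives a fixed point, $(1-\phi)m=dy$.

Since $Z(u)\ge cu$, the function $\phi$ is locally Lipschitz on $(0,1]$. It is Lipschitz on $[0,1]$ if $m$ has an atom at $0$, and in that case $\phi(0)=1$. But $\phi$ cannot equal $1$ at a point where it is Lipschitz, because $1/(1-\phi)$ would not be integrable. Hence $m=\rho\,dy$, where $\rho$ solves Eq. (5) and is $C^1$ on $(0,1]$.

Eq. (5) has a first integral. Define

$$
K(b)=\int_0^b\rho,\qquad Y_b(u)=\int_0^bW(u-y)\rho(y)\,dy,\qquad J(b)=\int_b^1\frac{Y_b'(u)}{Z(u)}\,du .
$$

For $u\ge b$ we have $Y_b(u)\le Z(u)$, with equality at $u=b$. Differentiating $J$ and using Eq. (5),

$$
J'=\rho\Big(-\phi'-\frac{W(0)}Z\Big)-\frac{Z'-W(0)\rho}{Z}=-\frac{\rho'}{\rho}-\frac{Z'}{Z}.
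$$

Since $\rho(1)=1$ and $J(1)=0$, it follows that

$$
\rho(b)\,Z(b)\,e^{J(b)}=Z(1). \tag{7}
$$

For $\alpha=0$ we have $W=1$, $J=0$ and $Z=K$, so Eq. (7) reads $KK'=2$. This gives the exact solution

$$
Z(y)=2\sqrt y,\qquad \rho(y)=y^{-1/2},\qquad \phi(y)=1-\sqrt y. \tag{8}
$$

For $\alpha>0$, $W$ is increasing and $W\asymp1$. Thus $Z\asymp K$ and $0\le J\le\ln[Y_b(1)/Y_b(b)]\le C$. Eq. (7) gives $KK'\asymp1$, and Eq. (6) follows.

For $-2<\alpha<0$, $W$ is decreasing. Extend it as a constant beyond $h=1$. Uniformly in $\epsilon$ we have $W\ge c$ and, for some $\sigma<1$,

$$
|W'(h)|\le|\alpha|W(h)/h,\qquad W(h')\le C(h/h')^\sigma W(h)\quad(h'\le h).
$$

Now $J\le0$, so $\rho Z\ge Z(1)\ge c$. By the Cauchy–Schwarz inequality,

$$
Z(1)\,b^2\le K(b)\int_0^bZ\le K(b)^2\int_0^bW\le CK(b)^2\,bW(b).
$$

Taking $b=1$ shows that $Z(1)\le C$. For general $b$ we get $K(b)\ge cG(b)$, where $G(b)=\sqrt{b/W(b)}$.

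For the opposite bound, take $v\ge2b$ and split the integral $-J(b)$ at $v_1=\min(v,1)$. The lower part is at most $\ln[Z(b)/Y_b(v_1)]$, and $Y_b(v_1)\ge W(v)K(b)$. In the upper part,

$$
|Y_b'(u)|\le CW(u)K(b)/u,\qquad Z(u)\ge W(u)K(u)\ge cW(u)G(v)\sqrt{u/v},
$$

so this part is at most $CK(b)/G(v)$. Eq. (7) then gives

$$
\rho(b)\le\frac{C}{W(v)K(b)}\exp\Big[C\,\frac{K(b)}{G(v)}\Big]\qquad(v\ge2b). \tag{9}
$$

Suppose that $K(b)>G(2b)$, and choose $v>2b$ with $G(v)=K(b)$. By Eq. (9), $KK'\le C/W(v)$ on all of $(0,b]$. Integrating gives $v/W(v)=K(b)^2\le Cb/W(v)$, so $v\le Cb$. Hence $K(b)\le CG(b)$ in every case.

Eq. (9) with $v=2b$ now gives the upper bound in Eq. (6). This in turn implies

$$
Z(b)\le CW(b)^{-1/2}\int_0^bW(b-y)\,y^{-1/2}dy\le C\sqrt{bW(b)},
$$

and $\rho Z\ge c$ gives the lower bound.

Finally let $\epsilon\to0$. The functions $\sqrt y\,\rho$ are uniformly bounded, so they converge weak-$*$ along a subsequence. Then $Z$, $\phi$ and $\rho=1/(1-\phi)$ converge pointwise on $(0,1]$, and Eqs. (5), (6) and $\int\rho=2$ pass to the limit. The limit $\phi$ is continuous on $(0,1]$, and by Eq. (6) it extends continuously with $\phi(0)=1$. By Fatou's lemma, the integral in Eq. (5) at $y=0$ is at most $1$.

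*Convergence to the profile.* Next we show that the random network follows this solution. We use a relative entropy, in the spirit of the convex Lyapunov function used for finite spaces in [8]. The critical point is treated at the same time: for $\alpha=-2$ we set $\phi=1/2$, $\rho=2$ and $Z=\pi\ln N$. Functions of height are regarded as functions on the square.

Fix a large $N$ and cut the square into cells $Q$ of side $h=1/\lceil\sqrt N/\ln N\rceil$. Let $\rho_Q$ be the mean of $\rho$ on $Q$, so that $1\le\rho_Q\le CN^{1/4}$. Put

$$
\underline F(w,Q)=\inf_{z\in Q}F(w,z),\qquad \underline Z(w)=\sum_Q|Q|\rho_Q\,\underline F(w,Q).
$$

For $\alpha>-2$ let $\Omega_t$ be the whole square. For $\alpha=-2$ remove from it the discs of radius $N^{-1/2}/\ln N$ around the nodes present at time $t$. Uniformly in $i\le t\le N$, and in $z\in Q$,

$$
|\Omega_t|=1-o(1),\qquad \int_{\Omega_t}\frac{F(w,z_i)}{Z(w)}\,dw\le\phi(z_i)+o(1), \tag{10}
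$$

$$
\int\Big|\frac{\underline Z}{Z}-1\Big|\,dw=o(1),\qquad 1-\phi(z)=\frac1{\rho_Q}+o(1). \tag{11}
$$

For $\alpha>-2$ these follow from Eq. (5), dominated convergence and the uniform continuity of $\phi$. For $\alpha=-2$ they follow because the integral of $\ell^{-2}$ over a half disc, cut off at a small distance $r$, is $\pi\ln(1/r)+O(1)$. Both the disc radius and the cell side have $\ln(1/r)\sim\frac12\ln N$. For the cells we use $\underline F\le\min(\ell^{-2},4h^{-2})$, and $\underline F\ge(\ell+2h)^{-2}$ when the cell lies below $w$.

Let $M_t(Q)$ be the total degree in $Q$. Put $\bar t=t+\frac12$, $f_Q=M_t(Q)/(\bar t\,|Q|)$ and

$$
H_t=\sum_Q|Q|\rho_Q\ln(\rho_Q/f_Q).
$$

The weights $|Q|\rho_Q$ and $|Q|f_Q$ both sum to $2$, so $H_t\ge0$.

Fix $\delta>0$ and let $t_0=\lceil\delta N\rceil$. By the Chernoff bound, every cell holds at least $t_0|Q|/2$ nodes at time $t_0$, except with a probability summable in $N$. Assume this event. Since $\rho\in L^{3/2}$, we then have $H_{t_0}\le C$, independently of $\delta$. For $t_0\le t\le N$, all the $M_t(Q)$ are large, and the increments of $H_t$ are $O(N^{-3/4})$.

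In one step $M_t(Q)$ grows by at most $2$. Its conditional mean growth is at least $|Q|+M_t(Q)\int_{\Omega_t}(\underline F/Z_t)\,dw$. With $B=Z_t/(\bar tZ)$, the conditional drift of $H_t$ therefore obeys

$$
\bar t\,\mathbb E_t[H_{t+1}-H_t]\le2-(1-o(1))\Big[\sum_Q|Q|\frac{\rho_Q}{f_Q}+\int_{\Omega_t}\frac{\underline Z/Z}{B}\,dw\Big].
$$

The last integrand is at least $2\sqrt{\underline Z/Z}-B$. By Eqs. (10) and (11),

$$
\int_{\Omega_t}B\,dw\le\frac1{\bar t}\sum_ik_i\phi(z_i)+o(1)=2-\sum_Q|Q|\frac{f_Q}{\rho_Q}+o(1). \tag{12}
$$

The square bracket is thus at least $2+\chi-o(1)$, where

$$
\chi=\sum_Q|Q|\Big(\frac{\rho_Q}{f_Q}+\frac{f_Q}{\rho_Q}-2\Big).
$$

For $r\ge1$ we have $\ln^3r\le C(r+1/r-2)$. Hölder's inequality then gives $H_t\le C\|\rho\|_{3/2}\,\chi^{1/3}$, and so

$$
\bar t\,\mathbb E_t[H_{t+1}-H_t]\le-cH_t^3+o(1). \tag{13}
$$

By the maximal form of Azuma's inequality, the martingale part of $H_t-H_{t_0}$ stays below $N^{-1/8}$ in absolute value, again except with summable probability.

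Given $\eta>0$, choose $\delta$ so small that $c\eta^3\ln(1/\delta)$ exceeds the bound on $H_{t_0}$. By Eq. (13), the nonnegative $H_t$ must fall below $\eta$ at some time in $[t_0,N]$. Afterwards it can rise only by $o(1)$. Hence $H_N\to0$ almost surely, and Pinsker's inequality gives, at $t=N$,

$$
\sum_Q|Q|\,|f_Q-\rho_Q|\to0. \tag{14}
$$

This determines the attachment probabilities. At $t=N$ put $A=\sum_Q|Q|f_Q\underline F/Z$, so that $A\le B$. Eqs. (10), (11) and (14) give $\int_{\Omega_N}|A-1|\to0$. Eqs. (12) and (14) give $\int_{\Omega_N}B\le1+o(1)$. Hence $\int_{\Omega_N}|B-1|\to0$ as well.

For a node $i$ in the cell $Q_i$, define

$$
\lambda_i=\int_{\Omega_N}\frac{\underline F(w,Q_i)}{\bar NZ\max(B,1)}\,dw. \tag{15}
$$

Then $\lambda_i\le\Phi_N(z_i)$ and $\lambda_i\le[\phi(z_i)+o(1)]/\bar N$, while

$$
\sum_ik_i\lambda_i=\int_{\Omega_N}\frac{A}{\max(B,1)}\,dw\to1.
$$

On the other hand $\sum_i k_i\Phi_N(z_i)=1$, and $\sum_i k_i\phi(z_i)/\bar N\to1$ by Eqs. (12) and (14). Therefore, almost surely,

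$$
\sum_ik_i(N)\,\big|\Phi_N(z_i)-\phi(z_i)/N\big|\to0. \tag{16}
$$

*The degree distribution.* Take a horizontal strip of area $a$ on which $\phi$ is within $\eta$ of a constant $\phi_0$. Let $\nu_k(t)$ count its nodes of degree $k$. By Eq. (16), the conditional drift of $\nu_k$ is

$$
a\delta_{k1}+\phi_0\,[(k-1)\nu_{k-1}-k\nu_k]/t+O(k\eta a)+o(1).
$$

Multiply $\nu_k$ by the integrating factor $\prod_{k<j<t}(1-k\phi_0/j)^{-1}$ and apply the strong law for martingales. Induction on $k$ shows that all limit points of $\nu_k/t$ lie within $O_k(\eta a)$ of $a\,p_k(\phi_0)$. Summing over strips and letting $\eta\to0$ proves Eq. (1), and with it statement (b).

For the tail, note that $p_k(\phi)=O(k^{-3})$ when $\phi\le1/3$. Uniformly for $\phi\ge1/3$,

$$
p_k(\phi)\sim\phi^{-1}\,\Gamma(1+1/\phi)\,k^{-2}\,e^{-L(1-\phi)/\phi},\qquad L=\ln k .
$$

By Eq. (6), $k^2P(k)$ is bounded above and below by constant multiples of integrals of the form $\int_0^1\exp[-cL\sqrt{yW(y)}\,]\,dy$. Inserting Eq. (4) gives Eq. (2). For $\alpha=0$, Eq. (8) gives

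$$
k^2P(k)\sim\int_0^\infty e^{-L\sqrt y}\,dy=\frac2{L^2}.
$$

This completes the proof of (a).

The asymptotic form has local slope $2+2/\ln k$, which equals $2.4$ at $k\approx150$. This is a plausible origin of the estimate in [11]. Similarly, the growing power of the logarithm below $\alpha=-1$ may account for the transition reported there.

*Link lengths.* The same estimates give the link length distribution for $\alpha>-2$. The joint law of a new node and its target dominates the measure obtained by multiplying the integrand of Eq. (15) by $k_i$, and this measure has mass $1-o(1)$. Spread each target over its cell with weight $\rho$. This changes lengths by $o(1)$ and produces the density

$$
\frac{f_Q}{\rho_Q}\,\frac{\underline F(w,Q)\rho(z)}{Z(w)\max(B,1)} .
$$

By Eq. (14) and dominated convergence, it tends to $F(w,z)\rho(z)/Z(w)$ in $L^1$, which is the form predicted in [9].

By the martingale strong law, the empirical distribution of link lengths converges weakly, almost surely. For $\ell\le1/2$ its limiting density is

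$$
D(\ell)=\ell^{1+\alpha}\int_0^\pi g(\ell\sin\vartheta)\,d\vartheta,\qquad g(r)=\int_0^{1-r}\frac{\rho(y)}{Z(y+r)}\,dy .
$$

At $\alpha=0$ we have $g(r)=\ln[(1+\sqrt{1-r})/\sqrt r\,]$, and hence

$$
D(\ell)=\frac\pi2\,\ell\,(3\ln2-\ln\ell)+O(\ell^2).
$$

The values fitted in [11] in place of $\pi/2$ and $3\ln2$ were $1.59$ and $1.86$.

For $-2<\alpha<-1$, Eq. (6) gives $g\asymp1$ on $(0,1/2]$, so $D(\ell)\asymp\ell^{1+\alpha}$ with no logarithm. The general distribution is therefore not $\ell^\alpha$ times the one for $\alpha=0$, as was stated in [11].

*Upper bound for $\alpha<-2$.* Write $s=-\alpha>2$, so that $\beta=1-2/s$. The mechanism behind Eq. (3) is that a node of degree $k$ dominates an area of order $k^{2/s}/t$, which makes attachment effectively sublinear. We now make this precise.

Fix a node $i\ge1$ and an integer $n\ge1$. Condition on $z_i$, and on the position of one other node $i'$. Call the nodes $2^m\le t<2^{m+1}$, other than $i$ and $i'$, generation $m$. For $w$ above $z_i$, let $R_m(w)$ be the distance to the nearest lower node of generation $m-1$, capped at $2$.

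Node $0$ is always a competitor within distance $2$. So, while $k_i\le n$, a node of generation $m$ arriving at $w$ links to $i$ with probability at most $n[R_m(w)/\ell(w,z_i)]^s$.

Put $R_m'=R_m$ if $y_i\ge1/4$, and $R'_m=\min(R_m,y_i)$ otherwise. If $R'_m(w)>r$, the lower half disc of radius $r/8$ around $w$ lies in the square and contains no node of generation $m-1$. Thus

$$
\Pr[R_m'(w)>r]\le Ce^{-c2^mr^2},\qquad \|R'_m(w)\|_p\le C(p\,2^{-m})^{1/2}.
$$

Decide whether node $t$ links to $i$ by comparing an independent uniform variable $U_t$ with the true probability. Let $X_m$ count the nodes $t\in(i,N]$ of generation $m$ that lie above $z_i$ and satisfy

$$
U_t\le n[R'_m(z_t)/\ell(z_t,z_i)]^s .
$$

If $k_i(N)>n$, then $X=\sum_mX_m\ge n-1$, unless $R'_m\ne R_m$ at some arrival. This exception is impossible for $y_i\ge1/4$. Otherwise its probability is at most $C\sum_{t>i}e^{-cty_i^2}$.

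Given generation $m-1$, $X_m$ is a sum of independent indicators. Its mean is at most

$$
\Lambda_m=2^m\int_{w\text{ above }z_i}\min\{1,\,n[R_m'(w)/\ell(w,z_i)]^s\}\,dw .
$$

Minkowski's inequality and $s>2$ give, for all $p\ge1$,

$$
\|\Lambda_m\|_p\le2^m\int\min\{1,\,Cn\,(p2^{-m})^{s/2}\ell^{-s}\}\,dw\le Cp\,n^{2/s}.
$$

Take $\theta=c_0n^{-2/s}$ with $c_0$ a small constant. Expanding the exponential,

$$
\mathbb E\,e^{2\theta X_m}\le\mathbb E\,e^{4\theta\Lambda_m}\le\sum_{p\ge0}(Cc_0)^p\le\sqrt2 .
$$

The $X_m$ with even $m$ are independent, and so are those with odd $m$. At most $2+\log_2(N/i)$ generations contribute. The Cauchy–Schwarz inequality therefore gives $\mathbb E\,e^{\theta X}\le\sqrt2\,(N/i)^{1/4}$. By Markov's inequality,

$$
\Pr[k_i(N)>n\mid z_i,z_{i'}]\le C(N/i)^{1/4}e^{-c_0n^\beta}+e_i(y_i). \tag{17}
$$

Here $0\le e_i\le1$, $e_i(y)=0$ for $y\ge1/4$, and $e_i(y)\to0$ as $i\to\infty$ for every $y>0$. Averaging over $y_i$ and over $i\le N$ gives the upper bound in Eq. (3).

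Summing Eq. (17) over $n$ also gives, for any two distinct nodes $i,j\ge1$,

$$
\mathbb E[k_j(t)\mid z_j,z_i]\le C(t/j)^{1/4}\qquad(y_j\ge1/4,\ j\le t). \tag{18}
$$

*Lower bound for $\alpha<-2$.* Eq. (18) controls the competitors of a given node. Condition on $z_i$ with $1/2\le y_i\le3/4$, and let $Z_t^\circ$ be $Z_t$ with the term of node $i$ removed. Fix $w$ above $z_i$ and $r\le1$.

Nodes lower than $1/4$ contribute at most $4^s(2t+1)$ to $Z^\circ_t(w)$. The probability that any of the remaining nodes lies within distance $r$ of $w$ is at most $\pi tr^2$. By Eq. (18), those beyond distance $r$ contribute at most $Ctr^{2-s}$ on average. Markov's inequality then gives

$$
\Pr[Z_t^\circ(w)>r^{-s}]\le Ctr^2. \tag{19}
$$

When node $i$ has degree $k$, it receives the next link with probability

$$
q_t(k)=\int\frac{kF(w,z_i)}{kF(w,z_i)+Z_t^\circ(w)}\,dw .
$$

We regard this as an increasing function of $k$, defined for every $k$. Consider the upper half disc of radius $k^{1/s}r\le1/4$ around $z_i$. There the integrand is at least $1/2$ wherever $Z_t^\circ\le r^{-s}$. By Eq. (19), the latter holds on at least half of its area, except with probability $Ctr^2$.

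Fix $n$ and take $r^2=\eta/t$. For $k\le n$, $\eta\le1$ and $t\ge i\ge i_0(n)$, we obtain

$$
\Pr\Big[q_t(k)<\frac\pi8\,\frac{\eta\,k^{2/s}}t\Big]\le C\eta .
$$

Apply this to each power of two $k\le n$, with $\eta=\eta_0(k/n)^{\beta/2}$. The failure probabilities form a geometric series, whose sum is below $1/4$ if $\eta_0$ is a small constant. By monotonicity in $k$, each time $t$ is then *good* with probability at least $3/4$, in the sense that

$$
q_t(k)\ge\omega_k/t\quad\text{for all }k\le n,\qquad \omega_k=c\,k^{2/s}(k/n)^{\beta/2}.
$$

The degree passes from $k$ to $k+1$ at most once, so $\sum_t\mathbb E[\mathbf 1\{k_i(t)=k\}\,q_t(k)]\le1$. Consequently,

$$
\sum_{t=i}^{N-1}\frac1t\Pr[k_i(t)<n,\ t\text{ good}]\le\sum_{k<n}\frac1{\omega_k}\le C_1n^\beta .
$$

Each probability on the left is at least $\Pr[k_i(N)<n]-1/4$. It follows that $\Pr[k_i(N)\ge n]\ge1/2$ whenever $i_0(n)\le i\le Ne^{-4C_1n^\beta}$. A quarter of these nodes lie in the chosen range of heights on average, so

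$$
\liminf_{N\to\infty}\bar P_N(n)\ge\tfrac18e^{-4C_1n^\beta}.
$$

This completes the proof of (c).

In the last two arguments the geometry entered only through the areas of half discs. The isotropic model of [10] has a compact convex domain in $d$ dimensions and a density bounded above and below. There a ball of radius $r$ has probability of order $r^d$, and any other node can serve as the competitor of last resort. The same proofs apply with balls in place of half discs, with $d$ in place of $2$, and with no separate treatment of low nodes. They give Eq. (3) with $\beta=1-d/s$ for every $s>d$. For the expected tail, this replaces the exponent $(s-d)/(2s-d)$ of [10] by the sharp one, which tends to $1$ and not to $1/2$ as $s\to\infty$.

To summarize, we have found the degree exponents of the directed network on a vertical plane for all $\alpha$. The bias does change the universality class, as proposed in [11]. However, the degree exponent is $2$ with logarithmic corrections, and the transition lies at $\alpha_c=-2$. The BA law holds exactly at the transition, and below it the tail is a stretched exponential with $\beta=1-2/|\alpha|$. We have determined the amplitude of the scale-free tail only for $\alpha=0$. For $\alpha<-2$ our bounds concern the expected distribution, and we have not shown that it converges as $N\to\infty$.

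---

[1] D. Dhar and R. Ramaswamy, Phys. Rev. Lett. **63**, 1659 (1989).

[2] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[3] B. Bollobás, O. Riordan, J. Spencer and G. Tusnády, Random Struct. Algorithms **18**, 279 (2001).

[4] G. Bianconi and A.-L. Barabási, Europhys. Lett. **54**, 436 (2001).

[5] P. L. Krapivsky, S. Redner and F. Leyvraz, Phys. Rev. Lett. **85**, 4629 (2000).

[6] S. S. Manna and P. Sen, Phys. Rev. E **66**, 066114 (2002).

[7] J. Jordan, Adv. Appl. Probab. **42**, 319 (2010).

[8] J. Jordan, *Geometric preferential attachment in non-uniform metric spaces*, Electron. J. Probab. **18**, no. 8 (2013); arXiv:1208.4938.

[9] L. Ferretti and M. Cortelezzi, *Preferential attachment in growing spatial networks*, arXiv:1011.5239.

[10] J. Jordan and A. R. Wade, *Phase transitions for random geometric preferential attachment graphs*, Adv. Appl. Probab. **47**, 565 (2015); arXiv:1311.3776.

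[11] S. S. Manna, G. Mukherjee and P. Sen, *Scale-free network on a vertical plane*, Phys. Rev. E **69**, 017102 (2004).
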